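\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[letterpaper]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\sH}{\mathscr H}
\newcommand{\sfm}{\mathsf m}
\newcommand{\sfw}{\mathsf w}
\newcommand{\one}{\mathbf 1}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\fix}{\operatorname{fix}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\vin}{\operatorname{in}}
\newcommand{\vout}{\operatorname{out}}
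\newcommand{\circum}{L_{\max}}

\begin{document}

\title{Disjoint cycles of prescribed lengths in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which lists of lengths are realized by vertex-disjoint cycles in the random graph $\cG(n,c/n)$ for a fixed $c>1$. Earlier work describes the lengths of individual cycles, up to the circumference $(f(c)+o(1))n$. For every $c>1$ and every $0<\alpha<f(c)$ we find a sharp threshold $\kappa_c(\alpha)\log n$ for the girth. Above it, with high probability the random graph simultaneously contains every graph of maximum degree two on at most $\alpha n$ vertices. Below it, disjoint cycles that short cannot cover $\alpha n$ vertices. The constant $\kappa_c(\alpha)$ is given by a distributional fixed-point equation. Above the threshold we also determine the number of copies of every such $2$-regular graph, up to a factor $e^{o(n)}$. The proof turns the entropy of long paths into a spread measure on embeddings, using character bounds for the symmetric group.
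\end{abstract}

\maketitle

\section{Introduction}

Let $G\sim\cG(n,c/n)$ be the binomial random graph with a fixed average degree $c>1$, and let $\circum(G)$ be the length of its longest cycle. Alon, Krivelevich and Lubetzky~\cite{AKL} proved, for almost every large $c$, that $G$ typically has a cycle of each length between an arbitrarily slowly growing $\omega_n$ and $(1-o(1))\circum(G)$. They reduced the same statement for any $c>1$ to the existence of a continuous limit for $\circum(G)/n$, which has since been established~\cite{BWY}.

This paper concerns many cycles at once: which lists of lengths can be realized by \emph{vertex-disjoint} cycles? Equivalently, which $2$-regular graphs does $G$ contain? The total length is no longer the only constraint, since only $o(n)$ vertices lie on cycles shorter than $(1-\epsilon)\log_c n$. For every feasible total length, we find how long the cycles must be in order for all lists to be realized.

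The answer is expressed through a fixed-point equation. For $t>0$ put
\[
A_t(x_1,\dots,x_d)=1+t^2+2t\sum_i x_i+\sum_{i<j}x_ix_j\,,\qquad B_t(x_1,\dots,x_d)=2t+\sum_i x_i\,.
\]
For $z,t>0$ there is a unique law on $[0,\infty)$ (Lemma~\ref{lem:tree}) satisfying
\begin{equation}\label{eq:rde}
X\stackrel{\rm d}=z\,\frac{B_t(X_1,\dots,X_D)}{A_t(X_1,\dots,X_D)}\,,
\end{equation}
where $D\sim\Po(c)$ and the $X_i$ are copies of $X$, all independent. Define
\begin{equation}\label{eq:bethe}
\phi_c(z,t)=\E\log A_t(X_1,\dots,X_D)-\frac c2\,\E\log\Big(1+\frac{X_1X_2}z\Big)\,,\qquad \phi_c(z)=\lim_{t\downarrow0}\phi_c(z,t)\,,
\end{equation}
and
\begin{equation}\label{eq:sigma}
f(c)=\lim_{z\to\infty}\frac{\phi_c(z)}{\log z}\,,\qquad
\sigma_c(\alpha)=\inf_{z>0}\big(\phi_c(z)-\alpha\log z\big)\,,\qquad
\kappa_c(\alpha)=\frac{\alpha}{\sigma_c(\alpha)}\,.
\end{equation}
We will see that $0<f(c)\le1$, and that on $(0,f(c))$ the function $\kappa_c$ is finite, continuous and nondecreasing, with $\kappa_c(0+)=1/\log c$. (Logarithms are natural, and w.h.p.\ means with probability tending to $1$ as $n\to\infty$.)

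\begin{maintheorem}\label{thm:main}
Fix $c>1$ and $0<\alpha<f(c)$, and let $G\sim\cG(n,c/n)$.
\begin{enumerate}[(a)]
\item If $\kappa>\kappa_c(\alpha)$, then w.h.p.\ $G$ contains every graph with maximum degree at most $2$, at most $\alpha n$ vertices, and girth at least $\kappa\log n$.
\item If $0<\kappa<\kappa_c(\alpha)$, then w.h.p.\ no family of vertex-disjoint cycles in $G$ with average length at most $\kappa\log n$ covers $\alpha n$ or more vertices.
\end{enumerate}
\end{maintheorem}

Part~(a) prescribes the lengths exactly, and holds for all lists simultaneously. It follows from a counting theorem. For a $2$-regular graph $F$, let $|F|$ be its number of vertices, $\sfm(F)$ its number of cycles, and $N(F,G)$ the number of subgraphs of $G$ isomorphic to $F$.

\begin{maintheorem}\label{thm:count}
Fix $c>1$, $0<\alpha<f(c)$, $\kappa>\kappa_c(\alpha)$ and $\epsilon>0$, and let $G\sim\cG(n,c/n)$. W.h.p., every $2$-regular graph $F$ with $|F|\le\alpha n$ and girth at least $\kappa\log n$ satisfies
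\[
\big|\log N(F,G)-n\,\sigma_c(|F|/n)+\sfm(F)\log n\big|\le\epsilon n\,.
\]
\end{maintheorem}

Such a graph has $n^{\sfm(F)}e^{o(n)}$ automorphisms. Thus, to exponential order, all these graphs of a given size have equally many embeddings in $G$. For a union of equal cycles, the threshold is the point at which this number falls below the number of automorphisms.

\begin{remark}
The range of $\alpha$ cannot be extended beyond $f(c)$. By Theorem~\ref{thm:upper}(ii) with $z$ large, w.h.p.\ no $2$-regular subgraph has $(f(c)+\epsilon)n$ or more vertices. In particular $f(c)$ is the limit of $\circum(G)/n$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:count} for a single cycle and Markov's inequality give $\sigma_c(\alpha)\le\alpha\log c-\alpha^2/2$. Since $\sigma_c$ is concave with slope $\log c$ at $0$, it follows that $\kappa_c$ is strictly increasing. So for $k\sim\kappa\log n$, the largest fraction of the vertices that can be tiled by $k$-cycles converges in probability to $\kappa_c^{-1}(\kappa)$. This is read as $0$ or $f(c)$ when $\kappa$ lies below or above the range of $\kappa_c$.
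\end{remark}

\subsection{Related work}
Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} showed that $G$ has a path of linear length for every $c>1$. The convergence of $\circum(G)/n$ was proved by Anastos and Frieze~\cite{AF} for large $c$, and by Anastos~\cite{An} for $c\ge20$; the latter paper also extends the range of lengths in~\cite{AKL} up to $\circum(G)$ itself. Bai, Wu and Yan~\cite{BWY} recently proved convergence to a continuous limit for all $c$. We do not use these limit theorems.

The closest precedent for Theorem~\ref{thm:main} is due to Kahn, Lubetzky and Wormald~\cite{KLW}. They showed that the threshold for a $k$-cycle factor in a random cubic graph is $k\sim\log n/(\frac12\log\frac43)$. This agrees with the first moment prediction, and their proof is a delicate second moment analysis. In $\cG(n,c/n)$ expectations can be dominated by atypical graphs: for $c>e$ the expected number of Hamilton cycles is exponentially large, yet w.h.p.\ there are none. Universality for graphs of maximum degree two and given girth has been studied for spanning graphs, where the average degree must be at least $\log n$, by Ferber, Kronenberg and Luh~\cite{FKL} and by Cohen Antonir, Lichev and Zhukovskii~\cite{CLZ}.

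At $t=0$, equations~\eqref{eq:rde} and~\eqref{eq:bethe} are those of Marinari, Monasson and Semerjian~\cite{MMS,MS}. They derived them by the non-rigorous cavity method, to predict the number of cycles of a given linear length. The formula for $\sigma_c$ is theirs; the parameter $t$ serves here to select a solution.

\subsection{Proof techniques}
In Section~\ref{sec:paths} we count subgraphs of maximum degree two, with a penalty for each end of a path. The analysis uses the half-plane method of Heilmann and Lieb~\cite{HL} and Wagner~\cite{Wa}, as well as the scheme of Aizenman, Sims and Starr~\cite{ASS}; see Salez~\cite{Sa} for related models. As in~\cite{BWY}, which penalizes path ends in a maximization problem, sprinkling requires a bound on the derivative in $c$ that is uniform in the penalty. We then construct a random long path whose entropy is distributed evenly along it.

The main work is in Section~\ref{sec:cycles}. As in~\cite{AKL}, cycles are formed from a long path and sprinkled edges. For a fixed path this cannot reach the threshold, so the path must be chosen to suit the sprinkled edges. We cut the random path into short segments and arrange them in cycles by a random permutation. The character bounds of Larsen and Shalev~\cite{LS} show that the set of missing edges is spread once each cycle carries slightly more than $\log n$ entropy. Short pieces of a fixed path then correct the lengths exactly, and the spread lemma of~\cite{ALWZ,FKNP} supplies the missing edges.

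\section{The entropy of long paths}\label{sec:paths}

This section provides two ingredients. The first gives all our upper bounds.

\begin{theorem}\label{thm:upper}
Fix $c>1$.
\begin{enumerate}[(i)]
\item We have $0<f(c)\le1$. The function $\sigma_c$ is concave, $\sigma_c(0)=0$, and $0<\sigma_c(\alpha)\le\alpha\log c$ for $0<\alpha<f(c)$. Moreover $\sigma_c(\alpha)/\alpha\to\log c$ as $\alpha\downarrow0$.
\item For fixed $z,\epsilon>0$, w.h.p.\ $\sum_F z^{|F|}n^{\sfm(F)}\le e^{(\phi_c(z)+\epsilon)n}$, where $F$ ranges over the $2$-regular subgraphs of $G\sim\cG(n,c/n)$.
\end{enumerate}
\end{theorem}

The second gives a random path of which every substantial part carries its share of the entropy.

\begin{theorem}\label{thm:path}
Fix $c>1$ and $0<\alpha<f(c)$, let $h=\sigma_c(\alpha)/\alpha$, and fix $0<\xi<\min(\alpha,h)$. There are $\gamma>0$ and $0<\delta<\xi$ for which $G'\sim\cG(n,(c-\delta)/n)$ w.h.p.\ has the following property. It contains a path $Q$ with at least $\gamma n$ vertices, and there is a probability distribution on the paths $P$ of $G'-V(Q)$ with $\lfloor(\alpha-\xi)n\rfloor$ vertices such that
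\begin{equation}\label{eq:path}
\P(U\subset E(P))\le e^{-(h-\xi)|U|}
\end{equation}
for every set $U$ of at least $\xi n$ edges that is a union of at most $n/\sqrt{\log n}$ paths.
\end{theorem}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:main}(b)}}]
As $\sigma_c(\alpha)<\alpha/\kappa$, there are $z,\epsilon>0$ with $\phi_c(z)+\epsilon<\alpha(\log z+1/\kappa)$. The left side is positive, since $\phi_c\geq\sigma_c(0)=0$. A subgraph with $|F|\ge\alpha n$ and $\sfm(F)\ge|F|/(\kappa\log n)$ would have $z^{|F|}n^{\sfm(F)}\ge e^{\alpha n(\log z+1/\kappa)}$, which Theorem~\ref{thm:upper}(ii) excludes w.h.p.
\end{proof}

\subsection{A model with soft constraints}
Let $(\sfw_0,\sfw_1,\sfw_2)=(1+t^2,2t,1)$ and $\sfw_j=0$ for $j\ge3$, and set
\[
Z_G(z,t)=\sum_{H\subset E(G)}z^{|H|}\prod_{v}\sfw_{\deg_H(v)}\,.
\]

\begin{lemma}\label{lem:tree}
Fix $z,t>0$. In a Galton--Watson tree with $\Po(c)$ offspring, place arbitrary nonnegative numbers at depth $r$, and give each vertex of smaller depth the value of $zB_t/A_t$ at the values of its children. Almost surely, as $r\to\infty$ the value of the root converges, uniformly in the numbers placed, to a limit $X\in(0,2z/t]$. The law of $X$ is the unique solution of~\eqref{eq:rde}.
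\end{lemma}

\begin{proof}
For nonnegative arguments, $\Psi=B_t/A_t$ satisfies $0<\Psi\le2/t$ and
\[|\partial_i\Psi|=|1/A_t-B_t(B_t-x_i)/A_t^2|\le4/t^2\,.\]
Almost surely generation $r$ has at most $(2c)^r$ vertices for all large $r$; fix such a tree. The sets of possible root values are nested and have diameter $O((8cz/t^2)^r)$. This proves convergence when $t^2>8cz$.

Let $\HH=\{\Re\zeta>0\}$, and suppose that $t\in\HH$ and $y,x_1,\dots,x_d\in\HH\cup\{0\}$. With $e_2$ denoting the second elementary symmetric polynomial,
\[A_t(x)+yB_t(x)=1+e_2(t,t,y,x_1,\dots,x_d)\,.\]
Apply the Grace--Walsh--Szeg\H o theorem to the $k\ge2$ nonzero arguments. The right side equals $1+\binom k2\zeta^2$ for some $\zeta\in\HH$, so it is nonzero. Hence $A_t\ne0$ and $\Re\Psi\ge0$. As $\Psi$ is a nonconstant holomorphic function of $t$, in fact $\Psi\in\HH$.

Now fix any sequence of nonnegative boundary conditions, one for each $r$. As functions of $t$, the root values are holomorphic maps $\HH\to\HH$, so they form a normal family. For large real $t$ they converge to a limit that does not depend on the sequence. By Vitali's theorem this holds for all $t\in\HH$. Since the sequence was arbitrary, the convergence is uniform in the boundary condition. The limit satisfies~\eqref{eq:rde}, and uniqueness follows on using independent copies of any solution as boundary values.
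\end{proof}

\begin{lemma}\label{lem:free}
For $c>1$ and $z,t>0$, we have $\frac1n\log Z_G(z,t)\to\phi_c(z,t)$ in probability, and
\begin{equation}\label{eq:derivs}
\partial_c\phi_c(z,t)=\frac12\E\log\Big(1+\frac{X_1X_2}z\Big)\,,\qquad z\,\partial_z\phi_c(z,t)=\frac c2\,\E\frac{X_1X_2}{z+X_1X_2}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\langle\cdot\rangle$ be the average over $H$, drawn with probability proportional to its term in $Z_G$. Put $Y_v=z\,\sfw_{\deg_H(v)+1}/\sfw_{\deg_H(v)}\in[0,2z/t]$. Adding an edge $uv$ multiplies $Z_G$ by $1+\langle Y_uY_v\rangle/z$. Adding a vertex with neighbors $v_1,\dots,v_d$ multiplies it by $\langle A_t(Y_{v_1},\dots,Y_{v_d})\rangle$.

For fixed $d$ and $r$, the balls of radius $r$ about the vertices $1,\dots,d$ are w.h.p.\ disjoint trees, and converge in law to independent truncated Galton--Watson trees. Given the edges of $H$ outside these trees, its restrictions to them are independent. The conditional mean of $Y_i$ is then computed by the recursion of Lemma~\ref{lem:tree}, from some nonnegative values at depth $r$. Hence the variables $\langle\prod_{i\in I}Y_i\rangle$, for $I\subset\{1,\dots,d\}$, converge jointly in law to $\prod_{i\in I}X_i$. The same holds if $c$ is replaced by a sequence tending to $c$.

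Let $a_n(c)=\E\log Z_G$. With averages taken in $G$ without the edge $12$,
\[
\frac1n\partial_ca_n=\frac{n-1}{2n}\,\E\log\Big(1+\frac{\langle Y_1Y_2\rangle}z\Big)\,,\qquad
\frac zn\partial_za_n=\frac{c(n-1)}{2n}\,\E\frac{\langle Y_1Y_2\rangle}{z+\langle Y_1Y_2\rangle}\,.
\]
These converge, locally boundedly, to the right sides of~\eqref{eq:derivs}. Those right sides are continuous in $(c,z)$, by compactness and the uniqueness in Lemma~\ref{lem:tree}.

Let $c_n=cn/(n+1)$. Adding a vertex shows that $a_{n+1}(c)-a_n(c_n)\to\E\log A_t(X_1,\dots,X_D)$, while the derivative formula gives $a_n(c)-a_n(c_n)\to\frac c2\E\log(1+X_1X_2/z)$. So $a_{n+1}(c)-a_n(c)$, and therefore $a_n(c)/n$, tends to $\phi_c(z,t)$. Integration gives~\eqref{eq:derivs}. One edge changes $\log Z_G$ by $O(1)$, so its variance is $O(n)$ by the Efron--Stein inequality.
\end{proof}

It follows that $\phi_c(z,t)$ is nonnegative, nondecreasing in $t$, and convex in $\log z$ with slopes in $[0,1]$. So the limits defining $\phi_c(z)$ and $f(c)$ exist. The next bounds are uniform in $t$.

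\begin{lemma}\label{lem:uniform}
For every compact subset of $\{(c,z):c>1,\ cz>1\}$ there is $\epsilon>0$ such that, on this set and for all $0<t<\epsilon$, we have $\P(X\ge\epsilon)\ge\epsilon$ and $\E\log(1+X)\le1/\epsilon$.
\end{lemma}

\begin{proof}
Write $A,B$ for $A_t,B_t$ at $(X_1,\dots,X_D)$, write $A_{-i},B_{-i}$ for their values with $X_i$ omitted, and let $X=zB/A$. Choose $0<\eta<1/2$ with $c(z\wedge1)>1+2\eta$ on the compact set.

If $B_{-i}\le\eta$ for some $i$, then $A\le1+BB_{-i}\le1+\eta B$, and so $X\wedge1\ge\frac{z\wedge1}{1+\eta}(B\wedge1)$. If this happens for two indices then $B\le2\eta<1$. In all cases,
\[
X\wedge1\ge\frac{z\wedge1}{1+\eta}\sum_{i\le D}(X_i\wedge1)\one\{B_{-i}\le\eta\}\,.
\]
As $D$ is Poisson, the sum has mean $c\,\E[X\wedge1]\,\P(B\le\eta)$. Since $X>0$, we get $\P(B\le\eta)\le\frac{1+\eta}{1+2\eta}$. On the other hand $\eta\,\P(B>\eta)\le2t+c\,\E[X\wedge1]$. So $\E[X\wedge1]$ is bounded below for small $t$, which proves the first assertion.

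Since $A/A_{-i}=1+X_iB_{-i}/A_{-i}$, the same Poisson identity and~\eqref{eq:rde} turn~\eqref{eq:bethe} into
\[
\phi_c(z,t)=\E R\,,\qquad R=\log A-\frac12\sum_{i\le D}\log(A/A_{-i})\,.
\]
If $D\le2$ then $R\ge0$. Otherwise, relabel the variables so that $X_{(1)}\ge X_{(2)}\ge\cdots$. The numbers $p_i=1-A_{-i}/A$ are then nonincreasing and sum to at most $2$. For $i\ge3$ we have $p_i\le2/3$, so $\log(A/A_{-i})\le2p_i$. Thus
\[
R\ge\tfrac12\log(A_{-1}A_{-2})-2\ge\tfrac12\log(1+X_{(1)}X_{(3)})-2\,.
\]
In the original labels, $X_{(1)}X_{(3)}\ge\epsilon X_1$ on the event $\{D=3,\ X_2,X_3\ge\epsilon\}$. Hence
\[
\tfrac12\P(D=3)\,\epsilon^2\,\E\log(1+\epsilon X)\le2+\phi_c(z,t)\le2+\log2+\tfrac c2\log(1+z)\,,
\]
where we used $Z_G\le2^n(1+z)^{|E(G)|}$ for $t\le1$. Decreasing $\epsilon$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:cont}
For $c>1$, we have $\phi_c(z)=0$ if and only if $cz\le1$. Also $\phi_{c'}(z)\to\phi_c(z)$ as $c'\uparrow c$.
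\end{corollary}

\begin{proof}
If $cz<1$ then $\E X\le z(2t+c\,\E X)$, so $\E X=O(t)$ and $\phi_c(z,t)\le\E A-1=O(t^2)$. The case $cz=1$ follows by continuity in $z$. On compact subsets of $\{c>1,\ cz>1\}$, Lemma~\ref{lem:uniform} and~\eqref{eq:derivs} show that $\partial_z\phi_c(z,t)$ is bounded away from $0$ and $\partial_c\phi_c(z,t)$ is bounded, uniformly for small $t$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:many}
Fix $0<\alpha<f(c)$ and $\epsilon>0$. W.h.p.\ $G$ has at least $e^{(\sigma_c(\alpha)-\epsilon)n}$ edge sets $H$ with maximum degree at most $2$, with $\big||H|-\alpha n\big|\le\epsilon n$, and with at most $\epsilon n$ vertices of degree $1$.
\end{lemma}

\begin{proof}
The function $\phi_c(z)-\alpha\log z$ tends to infinity as $z\to0$ and as $z\to\infty$, so $\sigma_c(\alpha)$ is finite. Fix a small $t$. The larger function $\phi_c(z,t)-\alpha\log z$ has a minimizer $z$, at which $z\,\partial_z\phi_c(z,t)=\alpha$. Apply Lemma~\ref{lem:free} at $z$ and at $ze^{\pm\lambda}$ for small $\lambda$. Markov's inequality shows that w.h.p.\ most of $Z_G(z,t)$ comes from sets with $|H|=\alpha n+o(n)$. Therefore
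\[
\sum_{|H|=\alpha n+o(n)}\ \prod_v\sfw_{\deg_H(v)}\ge e^{(\sigma_c(\alpha)-o(1))n}\,.
\]
W.h.p.\ $|E(G)|\le cn$, so the sets with more than $\epsilon n$ vertices of degree $1$ contribute at most $2^{(c+1)n}(2t)^{\epsilon n}$. This is negligible for small $t$. Every other term is at most $(1+t^2)^n\le e^{\epsilon n/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
Corollary~\ref{cor:cont} and convexity give $0<f(c)\le1$, $\sigma_c(0)=0$ and $\sigma_c(\alpha)\le\alpha\log c$. The function $\sigma_c$ is concave, being an infimum of affine functions. For $0<\alpha<f(c)$, a single set from Lemma~\ref{lem:many}, with $\epsilon\downarrow0$, shows that $\phi_c(z,t)\ge\alpha\log z$. So $\sigma_c(\alpha)\ge0$. By convex duality $\phi_c(z)=\sup_{0\le\alpha\le f(c)}(\sigma_c(\alpha)+\alpha\log z)$, and this is positive for every $z>1/c$. Together with concavity, this gives the rest of~(i).

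For~(ii), choose $t$ with $\phi_c(z,t)<\phi_c(z)+\epsilon/3$. The decreasing event $\mathcal A=\{Z_G(z,t)\le e^{(\phi_c(z)+\epsilon/3)n}\}$ holds w.h.p. For a $2$-regular $F\subset K_n$, let $F^-$ be obtained by deleting one edge from each cycle according to a fixed rule. The map $F\mapsto F^-$ is injective, and Harris's inequality gives
\[
\P(F\subset G,\ \mathcal A)\le(c/n)^{\sfm(F)}\,\P(F^-\subset G,\ \mathcal A)\,.
\]
The term of $F^-$ in $Z_G$ is at least $z^{|F|}(4t^2/z)^{\sfm(F)}$. So with $a=4t^2/(cz)$,
\[
\E\Big[\one_{\mathcal A}\sum_{F\subset G}z^{|F|}(an)^{\sfm(F)}\Big]\le\E[\one_{\mathcal A}Z_G]\,.
\]
By Markov's inequality the sum is w.h.p.\ at most $e^{(\phi_c(z)+\epsilon/2)n}$. This forces $\sfm(F)=O(n/\log n)$ for every $F\subset G$, so $a^{\sfm(F)}=e^{o(n)}$ and~(ii) follows. \qed

\subsection{Proof of Theorem~\ref{thm:path}}
Choose constants $\xi\gg\eta\gg\delta\gg1/\ell$, with $\ell$ an integer, and let $o_\eta(1)$ denote a quantity that tends to $0$ with $\eta$. W.h.p.\ there are at most $cn$ edges, so only $e^{o_\eta(1)n}$ edge sets differ from a given one in $O(\eta n)$ edges.

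By Corollary~\ref{cor:cont}, as $c'\uparrow c$ the convex functions $u\mapsto\phi_{c'}(e^u)-\alpha u$ converge, locally uniformly, to a function that tends to infinity at $\pm\infty$. So $c'=c-2\delta>1$ satisfies $\alpha<f(c')$ and $\sigma_{c'}(\alpha)\ge\sigma_c(\alpha)-\eta$. Write $G'=G_0\cup G_1$ for independent $G_0\sim\cG(n,c'/n)$ and $G_1\sim\cG(n,p_1)$, where $\delta/n\le p_1\le2\delta/n$. By~\cite{AKS}, w.h.p.\ $G_0$ has a path $Q$ on $\lceil n/\ell^2\rceil$ vertices.

A \emph{block} is an oriented path on $\ell$ vertices in $G_0-V(Q)$. A \emph{system} is a set of $N=\lfloor(\alpha-\eta)n/\ell\rfloor$ vertex-disjoint blocks. Apply Lemma~\ref{lem:many} to $G_0$ with $\epsilon=\ell^{-2}$. W.h.p.\ $G_0$ has $o(n)$ cycles shorter than $\ell^2$, so each resulting subgraph has $O(n/\ell^2)$ nontrivial components. Delete $V(Q)$, cut the rest into blocks, and keep $N$ of them. This loses $O(\eta n)$ edges, so we obtain a family $\sH$ of systems with
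\begin{equation}\label{eq:systems}
|\sH|\ge e^{(\sigma_c(\alpha)-o_\eta(1))n}\,.
\end{equation}
Let $\mu$ be the uniform measure on $\sH$. Call an edge set $J$ \emph{heavy} if $|J|\ge\xi n/2$, at most $4N$ vertices have odd degree in $J$, and
\[
\mu\{H:J\subset E(H)\}\ge e^{-(h-\xi/2)|J|}\,.
\]
An edge set in a forest is determined by its vertices of odd degree, so each system contains at most $\binom n{\le4N}=e^{o_\eta(1)n}$ heavy sets. Averaging over $\mu$, there are at most $e^{(h-\xi/2)x+o_\eta(1)n}$ heavy sets with at most $x$ edges.

A set $S$ of disjoint blocks is \emph{suspicious} if deleting at most $3\eta n$ edges from $E(S)$ can leave a heavy set. A system is \emph{bad} if, for some $j$, at least an $e^{-\eta^2N}$ fraction of its $j$-subsets are suspicious.

\begin{lemma}\label{lem:bad}
Only $o(|\sH|)$ systems in $\sH$ are bad.
\end{lemma}

\begin{proof}
Let $\sH_j$ consist of those that are bad for a given $j$. If it is nonempty then $j\ell\ge\xi n/2$. Choose $H\in\sH_j$ uniformly, order its blocks uniformly, and let $S$ be the set of the first $j$ blocks. By concentration of measure for uniform $j$-subsets, w.h.p.\ $S$ differs from a suspicious $j$-subset of $H$ in $O(\eta N)$ blocks. In that case $E(S)$ differs in $O(\eta n)$ edges from a heavy set of size at most $j\ell$. Since $E(S)$ determines $S$ up to $2^N$ orientations, the Shannon entropy of $S$ satisfies
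\[
\Ent(S)\le(h-\xi/2)j\ell+o_\eta(1)n\,.
\]
The ordered blocks are exchangeable, so Han's inequality gives $\Ent(S)+\log j!\ge\frac jN(\log|\sH_j|+\log N!)$. Hence $\Ent(S)\ge\frac jN\log|\sH_j|$. As $N/j\le2/\xi$ and $N\ell\le\alpha n$, we get $\log|\sH_j|\le(\sigma_c(\alpha)-\alpha\xi/2+o_\eta(1))n$. Compare this with~\eqref{eq:systems} and sum over $j$.
\end{proof}

Fix a system $H$ that is not bad, and expose $G_1$. Draw an arc from one block to another if $G_1$ joins the last $\lceil\eta\ell\rceil$ vertices of the former to the first $\lceil\eta\ell\rceil$ vertices of the latter. The arcs are independent and equally likely, and the expected out-degree tends to infinity with $\ell$. By a union bound, w.h.p.\ every set of $\lceil\eta N/2\rceil$ blocks sends an arc to every disjoint set of that size. Depth-first search then gives a directed path through $\lceil(1-\eta)N\rceil$ blocks (see~\cite{BKS}).

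Choose such a directed path uniformly. By symmetry, conditioned on its existence it is a uniformly random sequence of distinct blocks. Only $e^{o(n)}$ sets of positions are unions of at most $n/\sqrt{\log n}$ intervals. As $H$ is not bad, w.h.p.\ none of these sets of positions carries a suspicious set of blocks. Following the blocks and arcs gives a path in $G'$ on at least $(\alpha-O(\eta))n$ vertices. Let $P(H)$ consist of its first $\lfloor(\alpha-\xi)n\rfloor$ vertices.

By Lemma~\ref{lem:bad} and Markov's inequality, w.h.p.\ this succeeds for at least half of $\sH$. Also w.h.p.\ $G_0$ and $G_1$ share at most $\log n$ edges. Fix such an outcome, and let $P=P(H')$ for a uniformly chosen successful $H'$.

Let $U$ be as in the theorem. We may assume that $U\subset E(P(H))$ for some successful $H$. The set $J=U\setminus E(G_1)$ has at least $|U|-\eta n$ edges and is a union of at most $2N$ paths. If $S$ is the set of blocks of $H$ that $U$ meets, then $J\subset E(S)$ and $|E(S)\setminus J|\le3\eta n$. Since $S$ is not suspicious, $J$ is not heavy. Finally, $U\subset E(P(H'))$ implies $J\subset E(H')$. Therefore
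\[
\P(U\subset E(P))\le2e^{-(h-\xi/2)(|U|-\eta n)}\le e^{-(h-\xi)|U|}\,,
\]
as required. \qed

\section{Cycles of prescribed lengths}\label{sec:cycles}

Throughout this section $g=\log^{30}n$. Cycles of length at least $g$ need no entropy from the path. They are handled by the following many-cycle counterpart of~\cite[Thm.~3.1]{AKL}.

\begin{theorem}\label{thm:long}
Fix $\xi,\delta>0$, and let $P\subset K_n$ be a path with $n_1\ge\xi n$ vertices. W.h.p., the subgraph of $P\cup\cG(n,\delta/n)$ induced on $V(P)$ contains every $2$-regular graph with at most $n_1-\xi n$ vertices and girth at least $g$.
\end{theorem}

The main step brings the girth down to the threshold.

\begin{theorem}\label{thm:lower}
Fix $c>1$ and $0<\alpha<f(c)$, let $h=\sigma_c(\alpha)/\alpha$, and fix $\kappa>0$ and $0<\xi<\alpha/12$ with $\kappa(h-2\xi)>1$. W.h.p., every $2$-regular $F$ with girth at least $\kappa\log n$ and $(\alpha-12\xi)n\le|F|\le(\alpha-10\xi)n$ satisfies
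\[
N(F,G)\ge n^{-\sfm(F)}\exp\big[(\sigma_c(\alpha)-K_c\,\xi\log(1/\xi))n\big]\,,
\]
where $K_c$ depends only on $c$.
\end{theorem}

\begin{proof}[\textbf{\emph{Proof of Theorems~\ref{thm:main}(a) and~\ref{thm:count}}}]
On $[0,\alpha]$ the function $\sigma_c$ is continuous, so it is approximated uniformly by a minimum over finitely many $z$ in~\eqref{eq:sigma}. Theorem~\ref{thm:upper}(ii) for these $z$ gives the upper bound on $N(F,G)$.

Choose $0<\alpha_0<\alpha<\alpha_1<f(c)$ with $\alpha_0\log c\le\epsilon$ and $\kappa>\kappa_c(\alpha_1)$. Since $\kappa_c$ is nondecreasing, for small $\xi$ Theorem~\ref{thm:lower} applies at every point of a grid of mesh $\xi$ in $[\alpha_0,\alpha_1]$. This gives the lower bound for $\alpha_0n\le|F|\le(\alpha+\xi)n$. In particular $G$ contains all these $F$.

Every graph as in Theorem~\ref{thm:main}(a) is a subgraph of one of them: place its path components on one additional long cycle. This proves Theorem~\ref{thm:main}(a). For $|F|\le\alpha_0n$, the lower bound follows from $N(F,G)\ge1$ and $\sigma_c(|F|/n)\le\epsilon$.
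\end{proof}

\subsection{Spread measures}
A random subset $E$ of a finite set is \emph{$r$-spread} if $\P(T\subset E)\le r^{|T|}$ for all $T$. The next two facts come from the work of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ} and of Frankston, Kahn, Narayanan and Park~\cite{FKNP}. We need an explicit failure probability, so we include a proof, following Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ}.

\begin{observation}\label{obs:link}
Suppose that $\P(T\subset E)<r^{|T|}$ whenever $|T|\ge j$. Then there is $T_0$ with $|T_0|<j$ and $\P(T_0\subset E)\ge r^{|T_0|}$ such that $E\setminus T_0$ is $r$-spread given $T_0\subset E$.
\end{observation}

\begin{proof}
Take a maximal $T_0$ with $\P(T_0\subset E)\ge r^{|T_0|}$.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $E$ be $r$-spread with $|E|\le M$, let $1\le j\le M$, and let $\omega\ge2^{20}$. Let $W$ contain each element independently with probability at least $\omega r\log_2(2M/j)$. With probability at least $1-4(16/\omega)^{j/8}$, some value of $E$ has $|E\setminus W|<j$.
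\end{lemma}

\begin{proof}
We use one round for each of the numbers $b=M,M/2,M/4,\dots$ that are at least $j$. At the start of a round we have a random set $E$ with $|E|\le b$ and $\P(T\subset E)\le2r^{|T|}$ for all $T$. Expose a fresh random set $W_b$ of density $q=\omega r$.

Say that $(W_b,E)$ \emph{fails} if every value $E'\subset W_b\cup E$ has $|E'\cap E|\ge b/2$. With $E'$ now an independent copy of $E$, the function $\Lambda(Y)=\E[q^{-|E'|}\one\{E'\subset Y\}]$ is the density of the law of $W_b\cup E$ with respect to that of $W_b$. So $\P(\Lambda(W_b\cup E)\le\epsilon_b)\le\epsilon_b$, where $\epsilon_b=(16/\omega)^{b/4}$. Moreover
\[
\E\big[\Lambda(W_b\cup E)\one_{\rm fail}\big]\le\E\big[q^{-|E\cap E'|}\one\{|E\cap E'|\ge b/2\}\big]\le2^{b+1}\omega^{-b/2}\le\epsilon_b^2\,.
\]
Hence failure has probability at most $2\epsilon_b$. With probability at least $1-2\sqrt{\epsilon_b}$, its conditional probability given $W_b$ is at most $\sqrt{\epsilon_b}$.

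Fix such a $W_b$, condition $E$ not to fail, and replace it by $E'\setminus W_b$ for a witness $E'$. The new set has fewer than $b/2$ elements and is contained in the old one. So the bound on $\P(T\subset E)$ grows by a factor of at most $(1-\sqrt{\epsilon_b})^{-1}$. As $\sum_b\sqrt{\epsilon_b}\le2(16/\omega)^{j/8}\le1/2$, these factors multiply to at most $2$, and the process can continue. Each final value has fewer than $j$ elements, and its union with $\bigcup_bW_b$ contains a value of the original set.
\end{proof}

Below, $K$ denotes a constant that may depend on the fixed parameters and may change from line to line.

\subsection{Proof of Theorem~\ref{thm:long}}
We first construct one graph $U$ that contains all the required graphs. Let $a=\lceil\log^5n\rceil$ and $R=\lfloor n_1-\xi n/2\rfloor$. Choose independent uniform integers $s_i\in[4ia,(4i+2)a]$ for $i\ge1$. The \emph{spine} of $U$ is the path on the integers from $-\lfloor R/2\rfloor$ to $\lceil R/2\rceil$. For each $s_i\le R$, add a \emph{chord} from $-\lfloor s_i/2\rfloor$ to $\lceil s_i/2\rceil$. The ends of the chords are at distance at least $a$ from one another along the spine. Chords $i<i'$ lie on a cycle of length $s_{i'}-s_i+2$, and disjoint intervals of indices give disjoint cycles.

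For $g\le k\le n$, let $d$ be an integer nearest to $(k-2)/(4a)$, so that $d\ge a^3$. The event $s_{i+d}-s_i=k-2$ has probability at least $(2a+1)^{-2}$, and these events are independent for $a^3$ consecutive values of $i$. By a union bound we can fix the $s_i$ so that, for every $k$, the event occurs in every interval of $a^3$ indices below $n$. Cycles can now be placed greedily, wasting $O(a^4)=o(g)$ vertices each. So $U$ has the desired property.

It remains to embed $U$. Let $\ell=\lceil\log^3n\rceil$ and $w=\lfloor\xi\ell/20\rfloor$. Let $y_0$ be the left end of the spine. Choose $y_1<y_2<\cdots$ with $\ell\le y_{i+1}-y_i\le\ell+2w$, so that no window $[y_i,y_i+w]$ with $i\ge1$ contains an end of a chord. Stop within $\ell+3w$ of the right end. Delete a uniformly random edge from each of these windows, independently. This cuts the spine into \emph{pieces}, the $i$-th of which lies in $[y_i,y_i+\ell+3w]$.

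Cut $P$ into $N=\lfloor n_1/(\ell+4w)\rfloor$ subpaths with $\ell+4w$ vertices each, and assign the pieces to them by a uniformly random injection. Map the vertex $u$ of piece $i$ to position $u-y_i+x_i$ in its subpath, where the $x_i$ are independent and uniform in $\{1,\dots,w\}$. Let $E$ be the image of the chords and the deleted edges. We claim that $E$ is $K/(n\sqrt w)$-spread. Since $\sqrt w\gg\log n$, Lemma~\ref{lem:spread} with $j=1$ then proves the theorem.

View a set $T$ with $\P(T\subset E)>0$ as a graph on the $N$ subpaths. We sum over its possible preimages in $U$, and the resulting bound factors over its components. Consider a component with $j$ edges, $v$ vertices and cycle rank $\rho=j-v+1$. The preimage of one oriented edge determines the preimage of the component up to $3^j$ choices, since distances within a piece are preserved. A preimage with $j_0$ chords and $j_1=j-j_0$ deleted edges contributes at most
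\[
w^{-j_1}(e/(Nw))^v\le K^jw^{-j_1}n^{-v}\,.
\]

There are $O(n/a)$ preimages consisting of a single chord, and together they contribute $O(1/(an))$. For any other preimage we claim that $j_1\ge j/2$ and $n^\rho\le e^j$. This is clear if $j_0=0$. Otherwise, removing the chords leaves $j_0+1-\rho$ runs of consecutive pieces, which contain $2j_0$ ends of chords. Hence $j_1\ge(j_0-1+\rho)\,a/(2\ell)$. Together with $j_1\ge1$ this gives both inequalities. These $O(3^jn)$ preimages therefore contribute at most $K^jn^{1-v}w^{-j/2}\le(K/(n\sqrt w))^j$, as claimed. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
Take $\gamma,\delta$ from Theorem~\ref{thm:path}, and write $G=G'\cup G_2\cup G_3$. Here the three graphs are independent, and $G_2,G_3$ are binomial with edge probability between $\delta/(2n)$ and $\delta/n$. W.h.p.\ $G$ has at most $cn$ edges, and $G_2,G_3$ have at most $\xi n$ edges each. Let $C$ be a large integer and put
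\[
k_0=\lceil\kappa\log n\rceil\,,\qquad L=\Big\lfloor\frac{k_0}{C+1}\Big\rfloor\,,\qquad w=\lceil\log^{0.9}n\rceil\,,\qquad\theta=e^{-(h-2\xi)L}\,.
\]
We choose $C$ so that $8/C\le\min(\gamma,\xi)$, $L\le\log n$ and $c^{3L}\le\sqrt n$, and so that there is a $\beta$ with
\begin{equation}\label{eq:beta}
\frac1C<\beta<\min\Big(\frac18,\ \frac{\kappa(h-2\xi)}{C+1}\Big)\,.
\end{equation}
This is where the hypothesis on $\kappa$ is used.

W.h.p.\ $G'$ has maximum degree at most $\log n$, and no two of its vertices are joined by three paths with at most $L$ vertices. Indeed, three such paths would yield a path on $v\le3L$ vertices with two additional edges, and the expected number of those is $O(L^5c^{3L}/n)$. Fix such a $G'$, together with $Q$ and the random path $P$ of Theorem~\ref{thm:path}. Give each value of $P$ an orientation.

\medskip\noindent\emph{(I) Setting aside the long cycles.}
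Call a value of $P$ \emph{rich} if, for every positive integer $i\le|V(P)|/(\xi n)$, its last $\lceil i\xi n\rceil$ vertices span in $P\cup G_2$ every $2$-regular graph with girth at least $g$ and at most $(i-1)\xi n$ vertices. By Theorem~\ref{thm:long} and Markov's inequality, w.h.p.\ $G_2$ is such that $\P(P\text{ is rich})\ge1/2$. Fix such a $G_2$ and condition $P$ to be rich. This costs a factor $2$ in~\eqref{eq:path}.

Write $F=F_0\cup F_1$, where $F_1$ consists of the cycles of length at least $g$, and let $i=\lceil|F_1|/(\xi n)\rceil+1$. The last $\lceil i\xi n\rceil$ vertices of $P$ accommodate $F_1$. The rest of $P$, its \emph{head}, has at least $|F_0|+6\xi n$ vertices. The construction below depends only on the pair $(F_0,i)$, for which there are at most $n^g/\xi$ choices. All estimates are uniform in this pair.

Obtain $F^+$ from $F_0$ by adding $j_*=\lfloor n/g^3\rfloor$ cycles of each length in $[k_0,g)$. This adds at most $n/g$ vertices. Split each cycle of $F^+$ into consistently oriented arcs, called \emph{units}, each with between $k_0$ and $2k_0-1$ vertices. A unit with $k$ vertices has \emph{type} $b=\lfloor k/L\rfloor-1\in[C,2C+1]$. Let $m_b$ be the number of units of type $b$, and put
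\[
m=\sum_bm_b\,,\qquad m^+=\Big\lfloor\frac{\xi n}{3C^2\log n}\Big\rfloor\,,\qquad M=\sum_{b=C}^{2C+1}b\,(m_b+2m^+)\,.
\]
Then $ML\le|F_0|+3\xi n$, and both $M$ and $m^+$ have order $n/\log n$.

\medskip\noindent\emph{(II) Arranging segments in cycles.}
A \emph{segment} is an oriented path in $G'$ with $L$ vertices. Cut the head of $P$ into consecutive segments. By~\eqref{eq:path}, any given $j\ge2\xi n/L$ segments all appear with probability less than $\theta^j$. Condition as in Observation~\ref{obs:link}, discard the segments conditioned on, and keep the first $M$ of the others. We obtain a $\theta$-spread set $\cS$ of $M$ disjoint segments.

For each $S\in\cS$, choose $\vin(S)$ uniformly among its first $w$ vertices and $\vout(S)$ uniformly among its last $w$ vertices. Let $\pi$ be a uniformly random permutation of $\cS$ with $m_b+2m^+$ cycles of length $b$ for each $C\le b\le2C+1$. Given $\cS$, all these choices are independent. Define the set of ordered pairs
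\[
E=\{(\vout(S),\vin(\pi S)):S\in\cS\}\,.
\]
The key estimate is the following lemma, proved in Section~\ref{sec:overlap}.

\begin{lemma}\label{lem:overlap}
If $E'$ is an independent copy of $E$, then $\P(|E\cap E'|\ge j)\le K^M(Mw^2)^{-j}$ for all $j$.
\end{lemma}

Let $r=n^{-1}\log^{-3/4}n$, so that $Mw^2r\to\infty$. Call $T$ \emph{popular} if $|T|\ge m^+$ and $\P(T\subset E)\ge(r/2)^{|T|}$. The probability that $E$ has a popular subset is at most
\[
\sum_{|T|\ge m^+}(2/r)^{|T|}\,\P(T\subset E)^2=\sum_{j\ge m^+}(2/r)^j\,\E\binom{|E\cap E'|}j\le(2K)^M\sum_{j\ge m^+}\Big(\frac2{Mw^2r}\Big)^j=o(1)\,.
\]
Condition on there being no popular subset, and apply Observation~\ref{obs:link} again. We obtain a set $T_0$ with $|T_0|<m^+$ such that, after conditioning on $T_0\subset E$, the set $E\setminus T_0$ is $r$-spread.

Discard the cycles of $\pi$ that use a pair in $T_0$. At least $m_b+m^+$ cycles of each length $b$ remain. In each of them designate one pair $(v,u)$, by a fixed rule, as its \emph{gap}, and call the other pairs \emph{links}. The links, together with the subpaths from $\vin(S)$ to $\vout(S)$, form a path from $u$ to $v$ in $K_n$. We call this path a \emph{strand} of type $b$. It has between $b(L-2w)$ and $bL$ vertices.

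\medskip\noindent\emph{(III) Correcting the lengths.}
Fix $m+m^+$ disjoint oriented subpaths of $Q$ with $4L$ vertices each, called \emph{pads}. They fit, since their total size is at most $8n/C$. Using independent uniformly random injections, assign to each unit a strand of its type and a pad.

Map each unit onto its strand, followed by a subpath of its pad with exactly the missing number of vertices. That number lies between $L$ and $3L$. The subpath starts at a vertex chosen uniformly and independently among the first $w$ vertices of the pad. This defines an embedding of $F^+$ in $K_n$. All its edges lie in $G'$, apart from the links and the $2m$ \emph{joins} between strands and pads. Let $E^+$ be the set of links and joins used, so that $|E^+|=M^+:=\sum_b(b+1)m_b$.

We claim that $E^+$ is $r_1$-spread, where $r_1=n^{-1}\log^{-1/6}n$. Let $T$ consist of $j$ edges that meet $Q$, which must be joins, and $j'$ other edges, which must be links. At a cost of $2^{|T|}$, fix the directions in which they are traversed. The joins meet $p\ge j/2$ pads. There are at most $m^p$ ways to specify the units of these pads. Each has probability at most $(e/m^+)^p$, and the subpaths are correctly placed with probability at most $w^{-p}$.

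Such a specification prescribes one end of the strand for some $s_1$ units, and both ends for some $s_2$ units, where $s_1+2s_2=j$. There are at most $n^{s_1}$ ways to choose the remaining ends. Then $j'+s_1+s_2$ distinct given pairs must lie in $E\setminus T_0$, and the corresponding strands must be assigned to the right units. Write $m_*=n/\log n$, and note that $nr/m_*=r\log n$ and $r/m_*\le(r\log n)^2$. We get
\[
\P(T\subset E^+)\le K^{|T|}w^{-j/2}r^{j'}\max_{s_1+2s_2=j}\Big(\frac{nr}{m_*}\Big)^{s_1}\Big(\frac r{m_*}\Big)^{s_2}\le K^{|T|}r^{j'}\Big(\frac{r\log n}{\sqrt w}\Big)^j\le r_1^{|T|}\,,
\]
since $r\log n/\sqrt w\le n^{-1}\log^{-1/5}n$.

\medskip\noindent\emph{(IV) Sprinkling and counting.}
In this step, the constants implicit in $O(\xi)$ and $O(\xi\log(1/\xi))$ depend only on $c$. An \emph{outcome} consists of $P$ and all the random choices in (II) and (III). We first bound the probability of a single outcome.

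By~\eqref{eq:path}, each value of $P$ originally has probability at most $e^{-(\sigma_c(\alpha)-O(\xi))n}$. Our conditionings multiply probabilities by at most $4\theta^{-2\xi n/L}r^{-m^+}=e^{O(\xi)n}$. Since $x!=n^xe^{o(n)}$ for $x=O(n/\log n)$, there are at least $n^{\sum_b(b-1)m_b}e^{-o(n)}$ choices of $\pi$, and at least $n^{2m}e^{-o(n)}$ choices of the injections. So each outcome has probability at most $e^{-(\sigma_c(\alpha)-O(\xi))n}\,n^{-M^+}$. Note also that $r_1^{M^+}=n^{-M^+}e^{-o(n)}$.

We claim that the outcomes can be divided into $I\ge e^{(\sigma_c(\alpha)-O(\xi))n}$ classes, such that $E^+$ is $4r_1$-spread given any one class. If this lower bound is at most $1$, take $I=1$. Otherwise, by the last paragraph we can choose $I$ so that each outcome has probability at most $r_1^{M^+}/(In^3)$, with $I\le e^{cn}$. Assign the outcomes to classes independently and uniformly. For a given class and a set $T$ with $|T|\le M^+$, the quantity $I\cdot\P(T\subset E^+,\text{ the class occurs})$ is a sum of independent terms. Each term is at most $r_1^{|T|}n^{-3}$, and the sum has mean at most $r_1^{|T|}$. By Chernoff's bound, except with probability $2e^{-n^3/8}$ the sum is at most $2r_1^{|T|}$, and for $T=\emptyset$ it is also at least $1/2$. A union bound proves the claim.

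Now expose $G_3$, and call an outcome \emph{successful} if $|E^+\setminus E(G_3)|<j_*$. Apply Lemma~\ref{lem:spread} to each class, with $j=j_*$ and $\omega=\log^{1/7}n$. This is permitted because $\log_2(2n/j_*)=O(\log\log n)$. Each class contains a successful outcome with probability at least $1-e^{-j_*}$. So there are at least $I/2$ successful outcomes with probability at least $1-2e^{-j_*}$. As $j_*\gg g\log n$, w.h.p.\ this holds for all pairs $(F_0,i)$.

In a successful outcome, fewer than $j_*$ cycles of $F^+$ have an edge missing from $G$. The intact cycles therefore include a copy of $F_0$. Together with a copy of $F_1$ on the last vertices of $P$, this gives a copy $\hat F$ of $F$ in $G$. It remains to bound the number of outcomes that give the same $\hat F$.
\begin{itemize}
\item All but $O(\xi)n$ edges of $\hat F$ lie in $P$, since the others lie in $G_2\cup G_3$ or in the pads. So $E(P)$ and $E(\hat F)$ differ in $O(\xi)n$ edges. This leaves $e^{O(\xi\log(1/\xi))n}$ choices for $P$, which determines $\cS$.
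\item There are $w^{O(M)}=e^{o(n)}$ choices for the vertices $\vin(S),\vout(S)$ and the starting points in the pads.
\item For each short cycle of $\hat F$, there are at most $2gn$ ways to choose the cycle of $F^+$ mapped onto it and the map. In total this is at most $n^{\sfm(F)}e^{o(n)}$. These choices determine the strands and pads of the units involved, and the values of $\pi$ on their segments.
\item At most $6C^2m^++O(n/g)=O(\xi)n/\log n$ values of $\pi$ and of the injections remain. They can be chosen in $e^{O(\xi)n}$ ways.
\end{itemize}
Dividing $I/2$ by the product of these bounds proves the theorem. \qed

\subsection{Proof of Lemma~\ref{lem:overlap}}\label{sec:overlap}
We use the following theorem of Larsen and Shalev~\cite{LS}. \emph{Fix an integer $C\ge2$ and $\beta>1/C$. For all large $M$, every irreducible character $\chi$ of $S_M$ satisfies $|\chi(\pi)|\le\chi(1)^\beta$ at every permutation $\pi$ with no cycle shorter than $C$.} In particular, there is an absolute constant $K_0$ such that $|\chi(\pi)|\le K_0\,\chi(1)^{3/4}$ for every permutation without fixed points, in every symmetric group. Write $\fix(\pi)$ for the number of fixed points of $\pi$.

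\begin{lemma}\label{lem:perm}
Fix $C$ and $\beta$ with $1/C<\beta\le1/8$. Let $\pi,\tilde\pi$ be independent and uniform in a conjugacy class of $S_M$ with no cycle shorter than $C$. For large $M$ and every $\tau\in S_M$,
\[
\E\,M^{\fix(\pi^{-1}\tilde\pi\tau)}\le K^MM^{\beta\fix(\tau)}\,.
\]
\end{lemma}

\begin{proof}
Let $\chi_\lambda$ be the irreducible characters and $d_\lambda$ their degrees. Let $\rho\in S_M$ have $k$ fixed points, and view it as $(\mathrm{id},\rho')\in S_k\times S_{M-k}$. Decompose the restriction of $\lambda$ to this subgroup into irreducibles $\mu\otimes\nu$. Then $\chi_\lambda(\rho)/d_\lambda$ is a convex combination of the ratios $\chi_\nu(\rho')/d_\nu$, each of which has modulus at most $K_0d_\nu^{-2\beta}$. By Frobenius reciprocity, each constituent satisfies $d_\lambda\le\binom Mkd_\mu d_\nu\le2^MM^{k/2}d_\nu$. Therefore
\[
d_\lambda^{2\beta}\,|\chi_\lambda(\rho)|/d_\lambda\le K_0\,2^MM^{\beta k}\,.
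\]
There are at most $2^M$ irreducible characters, and $\chi_\lambda(\pi)^2\le d_\lambda^{2\beta}$ on our conjugacy class. By Fourier inversion,
\[
\P(\pi^{-1}\tilde\pi=\rho)=\frac1{M!}\sum_\lambda\frac{\chi_\lambda(\pi)^2\chi_\lambda(\rho)}{d_\lambda}\le\frac{K^M}{M!}M^{\beta\fix(\rho)}\,.
\]
Substituting $\psi=\rho\tau$ gives
\[
\E\,M^{\fix(\pi^{-1}\tilde\pi\tau)}\le\frac{K^M}{M!}\sum_{\psi\in S_M}\prod_{x=1}^MM^{\one\{\psi x=x\}+\beta\one\{\psi x=\tau x\}}\,.
\]
The sum is the permanent of a nonnegative matrix, so it is at most the product of the row sums. Row $x$ sums to at most $3M^{1+\beta}$ if $\tau x=x$, and to at most $3M$ otherwise. As $M^M/M!\le e^M$, the lemma follows.
\end{proof}

Let $\cS',\vin',\vout',\pi'$ be the data defining $E'$. Call two segments \emph{parallel} if their sets of first $w$ vertices intersect, and so do their sets of last $w$ vertices. Let $Y$ be the number of members of $\cS'$ parallel to a member of $\cS$.

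The endpoints of a segment parallel to a given one lie within distance $2w$ of the endpoints of the latter. By the properties of $G'$, there are at most $\Delta=2(\log n)^{4w+2}=n^{o(1)}$ such segments. By~\eqref{eq:beta} we have $\Delta\theta\le M^{-\beta}$. As $\cS'$ is $\theta$-spread and independent of $\cS$, we get $\P(Y\ge y)\le\binom{M\Delta}y\theta^y\le e^MM^{-\beta y}$. Hence
\begin{equation}\label{eq:parallel}
\E\,M^{\beta Y}\le(M+1)e^M\,.
\end{equation}

Let $\mathcal B_j$ be the event that $|\vin(\cS)\cap\vin'(\cS')|\ge j$ and $|\vout(\cS)\cap\vout'(\cS')|\ge j$. It holds whenever $|E\cap E'|\ge j$. Given $\cS$ and all the primed data, the two intersection sizes are independent. Each is a sum of independent indicators with total mean at most $M/w$, so it is at least $j$ with probability at most $(M/w)^j/j!\le e^Mw^{-j}$. Thus
\begin{equation}\label{eq:ends}
\P(\mathcal B_j\mid\cS,\cS')\le e^{2M}w^{-2j}\,.
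\end{equation}

Now condition on everything except $\pi$ and $\pi'$. Define partial injections $u,v:\cS\to\cS'$ by $\vin'(uS)=\vin(S)$ and $\vout'(vS)=\vout(S)$. They agree at no more than $Y$ points. Extend first $u$ and then $v$ to bijections. Each extension can be made with at most one new agreement, because a complete bipartite graph with equal sides of size at least $2$ has a perfect matching avoiding any given matching. Hence $\tau=u^{-1}v$ has at most $Y+2$ fixed points.

The permutation $\tilde\pi=u^{-1}\pi'u$ is an independent copy of $\pi$. If $(\vout(S),\vin(\pi S))\in E'$, then $\pi'vS=u\pi S$, so $S$ is fixed by $\pi^{-1}\tilde\pi\tau$. By Lemma~\ref{lem:perm}, the conditional expectation of $M^{|E\cap E'|}$ is at most $K^MM^{\beta Y}$. Since $Y$ is determined by $(\cS,\cS')$, we conclude from~\eqref{eq:parallel} and~\eqref{eq:ends} that
\[
\P(|E\cap E'|\ge j)\le M^{-j}\,\E\big[M^{|E\cap E'|}\one_{\mathcal B_j}\big]\le K^M(Mw^2)^{-j}\,.
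\]
This proves Lemma~\ref{lem:overlap}, and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:count}. \qed

\begin{remark}
Theorem~\ref{thm:main} does not classify lists that mix lengths below and above the threshold. For such a list, Theorem~\ref{thm:upper}(ii) gives a necessary condition: any $m$ of the cycles with total length $an$, where $a<f(c)$, must satisfy $m\log n\le(\sigma_c(a)+o(1))n$. We leave the exact criterion open.
\end{remark}

\end{document}
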